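# A short coupling proof of the stability of the Bakry–Émery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtade and Fathi proved that a 1-uniformly log-concave measure with $k$ orthogonal, $\varepsilon$-almost extremal functions for the Poincaré inequality is within $18\sqrt2\,k^{3/2}\sqrt\varepsilon$, in $W_1$, of a measure with a $k$-dimensional Gaussian factor. We give a two-step proof: Bessel's inequality selects the subspace, and resampling the Gaussian coordinates in it gives the coupling. The proof does not use Stein's method and yields the stronger bound $W_2\le\sqrt{6k\varepsilon}$. The same coupling proves their logarithmic Sobolev theorem.

## 1. Introduction

Throughout, $\mu=e^{-V}dx$ is a probability measure on $\mathbb R^n$ with $\operatorname{Hess}V\ge I$, meaning that $V-|x|^2/2$ is convex. By the Bakry–Émery theorem [1], its Poincaré and logarithmic Sobolev constants are at most $1$.

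For a subspace $F\subset\mathbb R^n$, put
$$\mu^F=\gamma_{p,F}\otimes\bar\mu .$$
Here $p$ is the projection onto $F$ of the barycenter of $\mu$, the measure $\gamma_{p,F}$ is the standard Gaussian on $F$ centered at $p$, and $\bar\mu$ is the marginal of $\mu$ on $F^\perp$. Like every marginal of $\mu$, the measure $\bar\mu$ satisfies the same convexity condition [4, Theorem 4.3].

**Theorem 1.** *Let $1\le k\le n$ and $\varepsilon\ge0$. Suppose that $u_1,\dots,u_k\in H^1(\mu)$ satisfy*
$$\int u_i\,d\mu=0,\quad \int u_i^2\,d\mu=1,\quad \int|\nabla u_i|^2d\mu\le1+\varepsilon,\quad \int\nabla u_i\cdot\nabla u_j\,d\mu=0\ \ (i\ne j).$$
*Then there is a $k$-dimensional subspace $F$ such that*
$$W_1(\mu,\mu^F)\le W_2(\mu,\mu^F)\le\sqrt{6k\varepsilon}.$$

### Previous results

The rigidity statement ($\varepsilon=0$) is due to Cheng and Zhou [7]. De Philippis and Figalli [11] proved $W_1\le C(n,\theta)|\log\varepsilon|^{-1/4+\theta}$ for every $\theta>0$. The best previous bound is the main theorem of Courtade and Fathi [9, Theorem 1.2]:
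$$W_1(\mu,\mu^F)\le18\sqrt2\,k^{3/2}\sqrt\varepsilon .$$
They left open whether a $W_2$ estimate holds when $k<n$, and whether the rate $\sqrt\varepsilon$ is optimal.

I know of no other proof of their theorem. It is used as a black box in [10]. The extensions to metric measure spaces in [3, 13] control the law of an almost extremal function, rather than the distance from $\mu$ to a product.

The proof in [9] has four parts.

1. Caffarelli's contraction theorem and a Hermite expansion show that the $u_i$ are almost linear.
2. Their almost orthogonal slopes are orthonormalized, with a separate argument for large $\varepsilon$.
3. The Lax–Milgram theorem gives an approximate integration by parts formula.
4. Stein's method turns that formula into a distance bound, using a Poisson equation and gradient estimates for its solution.

### What is new

Section 2 is a complete proof of Theorem 1. It uses only the two classical facts that already enter part 1, and it needs none of parts 2–4.

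The proof in [9] uses the transport map to learn about the $u_i$, and then discards the map. We use the $u_i$ to show that the derivative of the map is close to the identity on a *fixed* subspace. The map then provides the coupling. Composing the $u_i$ with the map is an idea of De Philippis and Figalli, who used it to estimate eigenvalues of the derivative. The new steps are the use of Bessel's inequality and the resampling coupling.

The other sections are supplements and are not needed for Theorem 1. Section 3 proves the second main theorem of [9], on the logarithmic Sobolev inequality, in a stronger form. Section 4 shows that for $W_1$ even Caffarelli's theorem can be avoided. Section 5 shows that both exponents in Theorem 1 are optimal.

## 2. Proof of Theorem 1

Let $G$ be a standard Gaussian vector in $\mathbb R^n$, with law $\gamma$. We use two classical facts.

**Caffarelli's contraction theorem** [5]. There is a 1-Lipschitz map $T$, the gradient of a convex function, such that $X=T(G)$ has law $\mu$. Thus $A=DT(G)$ is almost surely symmetric with $0\le A\le I$. In particular,
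$$(I-A)^2\le I-A^2. \tag{1}$$

**The Gaussian Poincaré inequality**, in the form
$$\operatorname{Var}v(G)\le\tfrac12\mathbb E|\nabla v(G)|^2+\tfrac12|\mathbb E\nabla v(G)|^2\le\mathbb E|\nabla v(G)|^2,\qquad v\in H^1(\gamma). \tag{2}$$
Indeed, let $c_m$ be the squared norm of the degree $m$ Hermite component of $v$. Then $\operatorname{Var}v=\sum_{m\ge1}c_m$, $\mathbb E|\nabla v|^2=\sum_{m\ge 1} mc_m$ and $|\mathbb E\nabla v|^2=c_1$.

We also use the chain rule: if $u\in H^1(\mu)$, then $u\circ T\in H^1(\gamma)$ and $\nabla(u\circ T)(G)=A\nabla u(X)$. This is clear for $u\in C_c^\infty(\mathbb R^n)$, and such functions are dense in $H^1(\mu)$ [2, Proposition 27].

**Step 1: the subspace.** Put $\xi_i=\nabla u_i(X)$ and $w_i=\mathbb E[A\xi_i]$. Applying (2) to $u_i\circ T$ gives $|w_i|^2\ge1-\varepsilon$. Let $F$ be any $k$-dimensional subspace containing $w_1,\dots,w_k$, and let $P$ be the orthogonal projection onto $F$.

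The random vectors $\xi_i$ are orthogonal in $L^2$, with squared norms at most $1+\varepsilon$. By Bessel's inequality, for every $e\in\mathbb R^n$,
$$\sum_i(w_i\cdot e)^2=\sum_i\big(\mathbb E[\xi_i\cdot Ae]\big)^2\le(1+\varepsilon)\,\mathbb E|Ae|^2 .$$
Summing over $e$ in an orthonormal basis of $F$ gives $k(1-\varepsilon)\le(1+\varepsilon)\,\mathbb E\|AP\|_{HS}^2$. Hence, by (1),
$$\mathbb E\|(I-A)P\|_{HS}^2\le k-\mathbb E\|AP\|_{HS}^2\le2k\varepsilon. \tag{3}$$

**Step 2: the coupling.** Let $Q=I-P$, let $G'$ be an independent copy of $G$, and set
$$X^*=p+PG+QT(PG'+QG).$$
The vector $PG'+QG$ is standard Gaussian and independent of $PG$. So $X^*$ has law $\mu^F$. The difference $X-X^*$ has two orthogonal components.

- The component in $F$ is $P(T(G)-G)-p$. It is a centered function of $G$ with Jacobian $-P(I-A)$.
- The component in $F^\perp$ is $QT(PG+QG)-QT(PG'+QG)$. Given $QG$, it is the difference of two independent copies of a function of $PG$ with Jacobian $QAP=-Q(I-A)P$.

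Both Jacobians have Hilbert–Schmidt norm at most $\|(I-A)P\|_{HS}$. Apply (2) coordinatewise to each component, conditionally on $QG$ for the second. With (3), this gives
$$\mathbb E|X-X^*|^2\le(1+2)\,\mathbb E\|(I-A)P\|_{HS}^2\le6k\varepsilon.\qquad\blacksquare$$

## 3. The logarithmic Sobolev inequality

**Theorem 2.** *Let $u>0$ be non-constant, with $\log u$ $\lambda$-Lipschitz and $\int u^2d\mu=1$. Suppose that, for some $\varepsilon\ge0$,*
$$\operatorname{Ent}_\mu(u^2)\ge2(1-\varepsilon)\int|\nabla u|^2d\mu .$$
*Then there is a one-dimensional subspace $F$ with $W_1(\mu,\mu^F)\le40\,e^{3\lambda^2}\sqrt\varepsilon$.*

The bound in [9, Theorem 1.6] is $C(\lambda)(\int|\nabla u|^2d\mu)^{-1/2}\sqrt\varepsilon$, which is void for constant $u$. Since $\int|\nabla u|^2d\mu\le\lambda^2$, Theorem 2 implies it with $C(\lambda)=40\lambda e^{3\lambda^2}$.

The proof in [9] also uses the Aida–Shigekawa perturbation theorem and the Fathi–Indrei–Ledoux stability theorem. We need only three standard Gaussian inequalities.

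- Gross's inequality: $\operatorname{Ent}_\gamma(f^2)\le2\int|\nabla f|^2d\gamma$ (see [1]).
- Gaussian concentration: $\mathbb Ee^{\psi(G)}\,\mathbb Ee^{-\psi(G)}\le e^{L^2}$ for $L$-Lipschitz $\psi$ (see [1]).
- The Maurey–Pisier inequality [15]: for a Lipschitz map $\Phi$ between Euclidean spaces,
$$\mathbb E|\Phi(G)-\mathbb E\Phi(G)|\le\mathbb E|\Phi(G)-\Phi(G')|\le\tfrac\pi2\,\mathbb E|D\Phi(G)G'|\le\tfrac\pi2\,\mathbb E\|D\Phi(G)\|_{HS}.$$

Splitting $G$ into two halves below is in the spirit of Carlen [6] and of Eldan, Lehec and Shenfeld [12].

*Proof.* Use the Maurey–Pisier inequality in place of (2) in Step 2. For every unit vector $\sigma$, this gives
$$W_1(\mu,\mu^{\mathbb R\sigma})\le\pi\,\mathbb E|(I-A)\sigma|. \tag{4}$$
It remains to choose $\sigma$. Put $\rho=u(X)^2$ and $\xi=\nabla\log u(X)$, and write $\|Z\|_\rho^2=\mathbb E[\rho|Z|^2]$. Let $J=\|\xi\|_\rho$, so that $J^2=\int|\nabla u|^2d\mu>0$, and let $s=J\sqrt{2\varepsilon}$.

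Write $G=(G_1+G_2)/\sqrt2$ with $G_1,G_2$ independent standard Gaussian vectors, and set
$$\rho_i=\mathbb E[\rho\mid G_i],\qquad a_i=\rho_i^{-1}\,\mathbb E[\rho A\xi\mid G_i].$$
Thus $a_i$ is the orthogonal projection of $A\xi$, for $\|\cdot\|_\rho$, onto the functions of $G_i$. The gradient of $\sqrt{\rho_1}$ in $G_1$ is $\sqrt{\rho_1/2}\,a_1$. The gradient of $\sqrt\rho$ in $G_2$ is $\sqrt{\rho/2}\,A\xi$. Applying Gross's inequality in each variable,
$$2J^2-s^2\le\operatorname{Ent}(\rho)=\operatorname{Ent}(\rho_1)+\mathbb E\operatorname{Ent}(\rho\mid G_1)\le\|a_1\|_\rho^2+\|A\xi\|_\rho^2 .$$
The same holds for $a_2$. Therefore
$$J^2-s^2\le\|a_i\|_\rho^2\le\|A\xi\|_\rho^2\le\|\xi\|_\rho^2=J^2 .$$
By (1) and Pythagoras' theorem,
$$\|(I-A)\xi\|_\rho\le s,\qquad\|A\xi-a_i\|_\rho\le s\quad(i=1,2). \tag{5}$$

So $a_1$ and $a_2$ are close. They are also independent, which forces them to be almost constant, as follows. The function $\log\rho$ is $2\lambda$-Lipschitz in $G$ and $\sqrt2\lambda$-Lipschitz in $G_2$. Gaussian concentration gives
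$$\mathbb E\rho^{-1}\le e^{4\lambda^2},\qquad\rho_1\,\mathbb E[\rho^{-1}\mid G_1]\le e^{2\lambda^2}. \tag{6}$$
Let $w=\mathbb Ea_2$. Then $a_1-w=\mathbb E[a_1-a_2\mid G_1]$, so Cauchy–Schwarz and (6) give
$$\rho_1|a_1-w|^2\le e^{2\lambda^2}\,\mathbb E\big[\rho|a_1-a_2|^2\mid G_1\big].$$
Taking expectations and using (5), we get $\|a_1-w\|_\rho\le2e^{\lambda^2}s$, and hence $\|\xi-w\|_\rho\le4e^{\lambda^2}s$.

Choose a unit vector $\sigma$ with $w=|w|\sigma$. Since $\big||w|-J\big|\le\|\xi-w\|_\rho$, we have $\|\xi-J\sigma\|_\rho\le8e^{\lambda^2}s$. Thus
$$J\,\|(I-A)\sigma\|_\rho\le\|(I-A)\xi\|_\rho+\|\xi-J\sigma\|_\rho\le9e^{\lambda^2}s .$$
By Cauchy–Schwarz and (6),
$$\mathbb E|(I-A)\sigma|\le e^{2\lambda^2}\|(I-A)\sigma\|_\rho\le9\sqrt2\,e^{3\lambda^2}\sqrt\varepsilon .$$
Now apply (4) and note that $9\sqrt2\,\pi<40$. $\blacksquare$

## 4. A variant without optimal transport

Under the hypotheses of Theorem 1, we now prove $W_1(\mu,\mu^F)\le\frac\pi2\sqrt{3k\varepsilon}$ for a suitable $F$ without Caffarelli's theorem. This bound is still stronger than that of [9]. The tools are Bochner's formula and the Poincaré inequality $\operatorname{Var}_\mu h\le\int|\nabla h|^2d\mu$. After a translation, $X\sim\mu$ is centered.

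**The subspace.** The first computation is a standard use of Bochner's formula; compare [8, 14, 16]. Suppose first that $V$ is smooth. Let $g\in C_c^\infty$ and $f=-\Delta g+\nabla V\cdot\nabla g$. Bochner's formula and the Poincaré inequality for each $\partial_jg$ give
$$\int f^2d\mu=\int\big(\|\nabla^2g\|_{HS}^2+\nabla^2V\,\nabla g\cdot\nabla g\big)d\mu\ge2\int|\nabla g|^2d\mu-\Big|\int\nabla g\,d\mu\Big|^2 .$$
Integration by parts gives $\int\nabla g\,d\mu=\int xf\,d\mu$. For $u\in C_c^\infty$, expanding $\int|\nabla g-\nabla u|^2d\mu\ge0$ gives
$$\int|\nabla g|^2d\mu\ge2\int fu\,d\mu-\int|\nabla u|^2d\mu .$$
Functions $f$ of this form are dense among the mean-zero functions of $L^2(\mu)$ [8, Lemma 3]. Letting $f\to u-\int u\,d\mu$, we obtain
$$\Big|\int xu\,d\mu\Big|^2\ge3\operatorname{Var}_\mu u-2\int|\nabla u|^2d\mu. \tag{7}$$
For non-smooth $V$, apply (7) to the law of $\sqrt{1-t}\,X+\sqrt t\,G'$, with $G'$ standard Gaussian and independent of $X$, and let $t\to0$. This law has a smooth potential with the same convexity bound. By density, (7) extends to all $u\in H^1(\mu)$.

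Now set $w_i=\mathbb E[Xu_i(X)]$, so that $|w_i|^2\ge1-2\varepsilon$, and choose $F$ and $P$ as in Step 1. The Poincaré inequality gives $\int(\sum c_iu_i)^2d\mu\le(1+\varepsilon)|c|^2$ for $c\in\mathbb R^k$. By duality,
$$\sum_i(w_i\cdot e)^2\le(1+\varepsilon)\,\mathbb E(X\cdot e)^2 .$$
Summing over an orthonormal basis of $F$ gives $k-\mathbb E|PX|^2\le3k\varepsilon$.

**The distance.** The bilinear form $\int\nabla h_1\cdot\nabla h_2\,d\mu-\operatorname{Cov}_\mu(h_1,h_2)$ is positive semidefinite. By Cauchy–Schwarz for this form, for $b\in\mathbb R^n$ and 1-Lipschitz $h$,
$$\big|\mathbb E[b\cdot\nabla h(X)-(b\cdot X)h(X)]\big|\le\big(|b|^2-\mathbb E(b\cdot X)^2\big)^{1/2}. \tag{8}$$
This recovers the integration by parts estimate of [9] for linear functions. We use it along the usual Gaussian interpolation, without solving a Poisson equation.

Let $N$ be a standard Gaussian vector in $F$, independent of $X$, and put
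$$X_\theta=\cos\theta\,PX+\sin\theta\,N+(I-P)X .$$
Then $X_0\sim\mu$ and $X_{\pi/2}\sim\mu^F$. For smooth 1-Lipschitz $\varphi$, Gaussian integration by parts in $N$ gives
$$\frac d{d\theta}\mathbb E\varphi(X_\theta)=\mathbb E\big[\cos\theta\,N\cdot\nabla\varphi(X_\theta)-(N\cdot X)\varphi(X_\theta)\big].$$
Condition on $N$ and apply (8) with $b=N$ and $h(X)=\varphi(X_\theta)$. By Jensen's inequality, the derivative has absolute value at most $(k-\mathbb E|PX|^2)^{1/2}$. Integrating in $\theta$ and using Kantorovich duality,
$$W_1(\mu,\mu^F)\le\tfrac\pi2\big(k-\mathbb E|PX|^2\big)^{1/2}\le\tfrac\pi2\sqrt{3k\varepsilon}.\qquad\blacksquare$$

The first inequality in the last line uses only the Poincaré inequality. It therefore also proves [9, Theorem 1.5], with $\frac\pi2\sqrt{k\varepsilon}$ in place of $k\sqrt{\pi\varepsilon}$.

## 5. Both exponents are optimal

**Proposition 3.** *Suppose that Theorem 1 holds for $0<\varepsilon\le1$ with the conclusion $W_1\le Ck^\alpha\varepsilon^\beta$, where $C$ is universal. Then $\alpha\ge\frac12$ and $\beta\le\frac12$.*

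*Proof.* For $\alpha$, take $n=k$, $\mu=N(0,I/2)$, $u_i=\sqrt2\,x_i$ and $\varepsilon=1$. Testing against $|x|$ gives $W_1(\mu,\gamma)\ge(1-2^{-1/2})\,\mathbb E|G|\ge c\sqrt k$.

For $\beta$, take $n=2$ and $k=1$, and write $x=(y,z)$. For $0\le t\le1$, let $\mu_t=e^{-V_t}dx$ be the probability measure proportional to $e^{-U_t}\gamma$, where
$$U_t(y,z)=e^{ty}\cosh z=\tfrac12(e^{ty+z}+e^{ty-z}).$$
This function is convex, so $\operatorname{Hess}V_t\ge I$. Since $\operatorname{Cov}_{\mu_t}(y,\partial_yV_t)=1$,
$$\frac1{\operatorname{Var}_{\mu_t}(y)}\le\int(\partial_yV_t)^2d\mu_t=\int\partial_y^2V_t\,d\mu_t=1+t^2\int U_t\,d\mu_t\le1+C_0t^2 .$$
So the centered and normalized coordinate $y$ satisfies the hypotheses of Theorem 1 with $\varepsilon=C_0t^2$.

Let $\sigma=(\sigma_1,\sigma_2)$ be any unit vector and let $m\in\mathbb R$. Let $\nu$ be the product of $\gamma_{m\sigma,\mathbb R\sigma}$ with any probability measure on $\sigma^\perp$. For $h\in C_c^\infty$, the function $Sh=\partial_\sigma h-(x\cdot\sigma-m)h$ has $\int Sh\,d\nu=0$ and Lipschitz constant at most $C_h\sqrt{1+m^2}$. Integration by parts gives
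$$\int Sh\,d\mu_t=\int h\,\big(m+t\sigma_1e^{ty}\cosh z+\sigma_2e^{ty}\sinh z\big)\,d\mu_t .$$
Fix $h_1,h_2,h_3\in C_c^\infty$ biorthogonal in $L^2(\mu_0)$ to the linearly independent functions $1,\cosh z,\sinh z$. Then
$$\Big(\int Sh_j\,d\mu_t\Big)_{j\le3}=M_t\,(m,t\sigma_1,\sigma_2)^{\mathsf T},$$
where the matrix $M_t$ depends only on $t$ and tends to the identity as $t\to0$. For small $t$, this vector has length at least $\frac t2\sqrt{1+m^2}$. Hence $W_1(\mu_t,\nu)\ge ct=c'\sqrt\varepsilon$, uniformly in $\nu$. $\blacksquare$
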